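\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\fix}{\mathrm{Reg}^{\mathrm{fix}}}
\newcommand{\sch}{\mathrm{Reg}^{\mathrm{sch}}}
\newcommand{\cN}{\mathcal N_R}
\newcommand{\cM}{\mathcal M_R}
\newcommand{\eps}{\varepsilon}

\title{Optimal Auctioneer Regret with Learning Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider repeated truthful auctions in which learning algorithms bid for buyers with persistent values. \citet{agpv} showed that, on a fixed bid grid and with mean-based learners, the revenue lost relative to a second-price auction with truthful bids is $\widetilde\Theta(T^{3/4})$ for a fixed auction and $\widetilde\Theta(\sqrt T)$ for an oblivious schedule. Their upper bounds grow with the number of bidders $n$ and become trivial when the grid size $\Delta$ is large.
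We determine this \emph{auctioneer regret} up to absolute constants in all parameters at once. Against \emph{arbitrary} learners with regret at most $R$, who need not be mean-based and may overbid, it is
\[
\Theta\Bigl(\sqrt{RT}+\min\bigl\{\Delta^2R,\;R^{1/3}T^{2/3}\bigr\}\Bigr)
\]
for every $n\ge2$ and $\Delta\ge 2$. A fixed auction attains this bound, and no schedule beats it. If the learners are also mean-based and do not overbid, the bound for fixed auctions is unchanged, while a schedule removes exactly the first term. For $R=\sqrt T$, the rate $T^{3/4}$ thus holds with no dependence on $\Delta$ up to $\Delta=T^{1/8}$. On fine grids and for continuous values the optimal rate is $T^{5/6}$, and schedules give no advantage. Up to logarithmic factors, the lower bounds for mean-based learners hold for multiplicative weights itself.
\end{abstract}

\section{Introduction}

A truthful auction removes any gain from misreporting, but it need not impose any loss. The distinction matters when bids are chosen by learning algorithms. \citet{kn} observed that in a repeated second-price auction (SPA) the runner-up soon stops winning, and so stops learning. Its bids can then stay below its value forever, and these are the bids that set the price.

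\citet{agpv} showed that randomization repairs this. They mix SPA with an auction in which every misreport is strictly penalized, and measure the outcome by the \emph{auctioneer regret}: $T$ times the second-highest value, minus the expected revenue in $T$ rounds. Take two mean-based bidders who never overbid, with values and bids in $\{0,1/\Delta,\dots,1\}$ and the usual learning rates. Their results give regret $\widetilde O(\Delta^{3/2}T^{3/4})$ for a fixed auction and $\widetilde O(\Delta^2\sqrt T)$ for a schedule chosen in advance. Their lower bounds match the exponents of $T$ when $\Delta$ is a constant.

Bid increments are typically tiny, however, and these two guarantees become trivial at $\Delta=T^{1/6}$ and $\Delta=T^{1/4}$, respectively. They also deteriorate with the number of bidders, and they do not cover no-regret algorithms that are not mean-based. How much of this is inherent, and what is the best revenue that a truthful auction can guarantee against learning bidders? We answer this question up to absolute constants.

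\subsection{Our Results and Techniques}

\noindent\textbf{The Optimal Auctioneer Regret.}
Let $R$ bound the regret of the bidders, and put
\[
G(R):=\min\{\Delta^2R,\;R^{1/3}T^{2/3}\}.
\]
Theorem~\ref{thm:main} shows that the optimal auctioneer regret is $\Theta(\sqrt{RT}+G(R))$, for fixed auctions and for schedules alike. Against bidders who are also mean-based and do not overbid, schedules reduce it to $\Theta(G(R))$ and fixed auctions do not. The number of bidders plays no role. Table~\ref{tab} displays the three resulting regimes. We also treat multiplicative weights (Theorem~\ref{thm:mwu}) and continuous values (Theorem~\ref{thm:cont}). Finally, we show that the no-overbidding assumption cannot be dropped from the bound for schedules (Theorem~\ref{thm:over}).

\begin{table}[ht]
\centering\small
\begin{tabular}{llcccc}
\toprule
&& Earlier upper & \multicolumn{3}{c}{Optimal order, every $n\ge2$}\\
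Learners & Auctioneer & bound, $n=2$ & $\Delta\le T^{1/8}$ & $T^{1/8}\le\Delta\le T^{1/6}$ & $\Delta\ge T^{1/6}$\\
\midrule
mean-based & fixed & $\Delta^{3/2}T^{3/4}$ & $T^{3/4}$ & $\Delta^2\sqrt T$ & $T^{5/6}$\\
mean-based & schedule & $\Delta^2\sqrt T$ & $\Delta^2\sqrt T$ & $\Delta^2\sqrt T$ & $T^{5/6}$\\
arbitrary & either & none & $T^{3/4}$ & $\Delta^2\sqrt T$ & $T^{5/6}$\\
\bottomrule
\end{tabular}
\caption{Auctioneer regret against learners with regret $R=\sqrt T$. In the first two rows the learners do not overbid. The earlier bounds are those of \citet{agpv}.}\label{tab}
\end{table}

\noindent\textbf{The Finalist Auction.}
Our upper bounds (Section~\ref{sec:upper}) use one family of auctions, which has three features. First, it randomizes only between the two highest bidders, and this removes the dependence on $n$. Second, it gives one of the two a random additive boost whose distribution is concentrated near zero. Underbidding is then most costly when the competition is close, and this removes $\Delta$ from the term $\sqrt{RT}$. Third, it usually charges the winner its smallest winning grid bid. When the top two values differ, this earns a fraction of a grid step per round, which pays for the time that the bidders spend learning.

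\smallskip
\noindent\textbf{Limitations of Truthful Auctions.}
The lower bounds (Section~\ref{sec:lower}) start from profiles with equal values. An auction that loses at most $\eps$ on these can allocate to a distant runner-up only with probability $O(\eps)$. For most values, underbidding by $d$ then costs the runner-up only $O(\eps d^2)$. This does not yet imply a loss of revenue, since the auction could compensate by charging the winner a markup over the second bid. The main step is to show that the average markup is $O(\eps+1/\Delta)$. Together, the two facts give $\eps(\eps+1/\Delta)^2=\Omega(R/T)$, which is the term $G(R)$.

\subsection{Related Work}

The closest work is \citet{agpv}, which builds on the model of \citet{kn}. We take from it the benchmark, the idea of mixing SPA with an auction that penalizes misreports, and the two-phase schedule. In particular, the upper bound $O(\Delta^2R)$ for schedules with two mean-based bidders is theirs. Mean-based learners were introduced by \citet{bmsw}. \citet{feng} proved convergence to truthful bidding in SPA when values are redrawn in each round.

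Several ingredients have precedents elsewhere. Perturbations that make an auction strictly truthful appear in \citet{es}. A penalty quadratic in the misreport is the strong truthfulness of \citet{fkkv}. Balancing an incentive of size $q$ against $R/q$ mistaken rounds gives the $\sqrt{RT}$ bounds of \citet{steer} for steering and of \citet{lc} for principal--agent problems. Our bound on markups averages over an auxiliary value distribution, in the manner of \citet{myerson}.

For first-price auctions, which are not truthful, \citet{is} studied the same benchmark. \citet{chemla} and \citet{agrawal} then showed that the worst-case loss is $\Theta(T/\Delta+\sqrt{RT})$ when bidders have \emph{swap} regret $R$ and do not overbid. In a truthful auction swap regret equals external regret. Our lower bound therefore shows that, on fine grids, no truthful auction matches this guarantee.

\section{Model}\label{sec:model}

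One item is sold in each of $T$ rounds to $n\ge2$ bidders. Values and bids lie in $B:=\{0,h,2h,\dots,1\}$, where $h=1/\Delta$ and $\Delta\ge2$. The values $v_1,\dots,v_n$ are persistent and unknown to the auctioneer. Whenever we rank bidders, by value or by bid, ties favor the smaller index. We write $H$ and $L$ for the first two bidders by value, and $b_{(1)}\ge b_{(2)}$ for the two highest bids in a profile $b$.

An auction consists of allocation probabilities $x_i(b)$ with $\sum_ix_i(b)\le1$ and expected payments $p_i(b)$. Its revenue is $\rev(b)=\sum_ip_i(b)$. As in \citet{agpv}, it is \emph{truthful} if, for all $i$, all $v,\beta\in B$ and all $b_{-i}$,
\[
v\,x_i(v,b_{-i})-p_i(v,b_{-i})\;\ge\;\max\{0,\;v\,x_i(\beta,b_{-i})-p_i(\beta,b_{-i})\}.
\]
Our auctions have nonnegative payments, while our lower bounds allow negative ones. A \emph{schedule} is a sequence of $T$ truthful auctions chosen in advance, and a \emph{fixed auction} is a constant schedule. The \emph{auctioneer regret} is
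\[
\reg:=T v_L-\E\sum_{t=1}^T\rev_t(b^t).
\]

The \emph{cost} $\ell_i(\beta)$ of a bid $\beta$ is the utility that bidder $i$ loses by bidding $\beta$ instead of $v_i$, given $b_{-i}$. We write $\ell_i^t$ for the cost in round $t$. In a truthful auction $x_i$ is nondecreasing in $b_i$, the cost is nonincreasing on $[0,v_i]$, and
\begin{equation}\label{eq:cost}
0\le\ell_i(\beta)\le(v_i-\beta)\bigl(x_i(v_i,b_{-i})-x_i(\beta,b_{-i})\bigr)\le1 .
\end{equation}

After each round, a learner sees the expected utility of each of its possible bids. From this feedback it computes a distribution $\pi^t$, and it draws its next bid from $\pi^t$ with fresh randomness. The truthful bid is optimal in every round, so the standard definitions take the following form. Throughout, $2\le R\le T$ and $\rho:=R/T$.

\begin{definition}[No-Regret Learners]
The class $\cN$ consists of the learners with $\sum_t\E_{\beta\sim\pi^t}\ell^t_i(\beta)\le R$ for every schedule and every sequence of opposing bids.
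\end{definition}

\begin{definition}[Mean-Based Learners \citep{bmsw}]
A bid $\beta$ is \emph{alive} in round $t$ if $\sum_{s<t}\ell_i^s(\beta)\le R$, and \emph{dead} otherwise. A learner is \emph{$\rho$-mean-based} if it always gives each dead bid probability at most $\rho$. The class $\cM$ consists of the $\rho$-mean-based learners that never bid above their value.
\end{definition}

For a class $\mathcal C$, the \emph{worst-case regret} of a schedule is the supremum of $\reg$ over all values and all choices of learners from $\mathcal C$. Its infimum over schedules is $\sch(\mathcal C)$, and its infimum over fixed auctions is $\fix(\mathcal C)$. The auctioneer may use $T,\Delta,n$ and $R$. \emph{All constants in $O$, $\Omega$ and $\Theta$ are absolute.} The proofs are in the appendix.

\section{The Optimal Auctioneer Regret}\label{sec:main}

Our main result covers arbitrary no-regret learners, mean-based no-regret learners, and learners known only to be mean-based.

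\begin{theorem}[Optimal Auctioneer Regret]\label{thm:main}
Let $n,\Delta\ge2$ and $2\le R\le T$.
\begin{enumerate}
\item[(a)] Both $\fix(\cN)$ and $\sch(\cN)$ are $\Theta(\sqrt{RT}+G(R))$.
\item[(b)] $\fix(\cM\cap\cN)=\Theta(\sqrt{RT}+G(R))$ and $\sch(\cM\cap\cN)=\Theta(G(R))$.
\item[(c)] For the class $\cM$, both formulas in (b) hold with the additional term $\min\{\Delta R,T\}$.
\end{enumerate}
\end{theorem}

The extra term in (c) appears because a mean-based learner may put mass $\rho$ on every dead bid. It matters only when $\Delta>(T/R)^{2/3}$. The upper bound in (a) uses only that $H$ and $L$ each incur total expected cost at most $R$. It therefore also holds under bandit feedback, and however the other bidders behave.

The dependence on $\Delta$ is not an artifact of unusual learners. It already appears when a truthful bidder faces Multiplicative Weights Update (MWU, see Appendix~\ref{app:mwu}). This is the environment in which \citet{agpv} state their $T^{3/4}$ lower bound.

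\begin{theorem}[Multiplicative Weights]\label{thm:mwu}
Let $1/T\le\eta\le1$, and let $\mathcal W_\eta$ consist of the truthful bidder and MWU with rate $\eta$. Then
\[
\sch(\mathcal W_\eta)=\Omega\Bigl(\frac{G(1/\eta)}{\log^2\Delta}\Bigr),\qquad
\fix(\mathcal W_\eta)=\Omega\Bigl(\sqrt{T/\eta}+\frac{G(1/\eta)}{\log^2\Delta}\Bigr).
\]
Both bounds are tight up to factors polylogarithmic in $\Delta T$.
\end{theorem}

\section{The Finalist Auction: Upper Bounds}\label{sec:upper}

We begin with the auction. A \emph{midpoint} is an odd multiple of $h/2$.

\begin{definition}[Finalist Auction]
For $0<q\le1/100$, the auction $A_q$ draws a boost $S$ as follows.
\begin{itemize}
\item \emph{Exploration draws:} $S$ equals each midpoint $s\in(-1,1)$ with probability $qh(|s|+q)^{-3/2}$, and each of $+\infty$ and $-\infty$ with probability $q$.
\item \emph{Regular draws:} with the remaining probability, $S=\pm h/2$ with a uniform sign.
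\end{itemize}
The first two bidders by bid are the \emph{finalists}. If their indices are $i<j$, the item goes to $i$ when $b_i>b_j+S$, and to $j$ otherwise.

To define payments, fix any bidder $i$. Let $r$ be the top-ranked other bidder and let $w_i=b_r$. Let $\theta_i$ be the least nonnegative multiple of $h$ that would make $i$ a finalist. Put
\[
\tau_i:=\max\{\theta_i-h/2,\;w_i\pm S\},
\]
with the plus sign if $i<r$ and the minus sign otherwise. Then $i$ wins exactly when $b_i>\tau_i$. The winner pays $\tau_i+h/2$ on a regular draw and $\max\{\tau_i,0\}$ on an exploration draw. Losers pay nothing.
\end{definition}

Exploration can have probability of order $\sqrt q$. Most boosts are small, however, so it loses only $O(q)$ in revenue.

\begin{lemma}[Revenue]\label{lem:rev}
The auction $A_q$ is truthful for every draw, and regular draws have total probability at least $1/2$. For every bid profile,
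\[
\rev(b)\ge b_{(2)}-6q+\tfrac h4\,\mathbf 1[b_{(1)}>b_{(2)}].
\]
\end{lemma}

The remaining loss is the \emph{shortfall} $D:=\max\{v_L-b_{(2)},0\}$. We do not wait for the bids to become truthful. Instead, we charge the shortfall of each round to a cost of $H$ or $L$.

\begin{lemma}[Cost of a Shortfall]\label{lem:short}
Fix a bid profile in $A_q$.
\begin{enumerate}
\item[(i)] Let $d\in B$ with $0<d\le D$, and let $i\in\{H,L\}$ not be the top-ranked bidder. Then $b_i\le v_L-d$ and $\ell_i(v_L-d)\ge qd^2/4$.
\item[(ii)] If moreover $q\le h$, $D\le2d$ and $b_{(1)}\le v_L+d$, then $\ell_i(v_L-d)\ge q\sqrt d/11$.
\item[(iii)] For any bidder $i$ with $\theta_i\le v_i$, every bid below $v_i$ costs at least $qh^2/4$.
\item[(iv)] If $v_H=v_L$ and $q\le h$, then $\ell_H(b_H)+\ell_L(b_L)\ge qD/11$.
\end{enumerate}
\end{lemma}

The cost is thus at least quadratic in the shortfall, and at least linear when the values are equal. When they are unequal, we use the term $h/4$ of Lemma~\ref{lem:rev} instead.

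\begin{proposition}[Regret of the Finalist Auction]\label{prop:fixed}
Let $C=400$. Against learners in $\cN$, the fixed auction $A_q$ satisfies
\begin{enumerate}
\item[(a)] $\reg\le6qT+C\sqrt{RT/q}$;
\item[(b)] $\reg\le6qT-hT/4+C\Delta R/q$, if $v_H>v_L$;
\item[(c)] $\reg\le6qT+CR/q$, if $v_H=v_L$ and $q\le h$.
\end{enumerate}
Against learners in $\cM$, the same bounds hold with $3\Delta R$ added.
\end{proposition}

On coarse grids we take $q$ of order $\sqrt\rho+\Delta^2\rho$ and apply (b) and (c). On fine grids we take $q$ of order $\rho^{1/3}$ and apply (a). For schedules, we run $A_q$ in the first phase of the two-phase scheme of \citet{agpv}.

\begin{proposition}[A Schedule for Any Number of Bidders]\label{prop:sched}
Running $A_{1/100}$ for the first $\min\{T,\lfloor400\Delta^2R\rfloor+1\}$ rounds, and SPA afterwards, gives regret $O(\Delta^2R)$ against $\cM$.
\end{proposition}

\section{Limitations of Truthful Auctions: Lower Bounds}\label{sec:lower}

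It suffices to consider two bidders. Any further bidders are given value $0$ and bid $0$, so their payments are at most $0$ and can be ignored. We write $(w,b)$ for a pair of bids. In all our instances, bidder~1 is truthful.

Suppose first that the two values are equal. A good auction then leaves almost no utility to bidder~2, which can therefore afford to stay out for a long time.

\begin{proposition}[Equal Values]\label{prop:equal}
Both $\sch(\cN)$ and $\fix(\cM\cap\cN)$ are $\Omega(\sqrt{RT})$. Moreover, $\sch(\cM\cap\cN)\ge R/24$ and $\sch(\cM)=\Omega(\min\{\Delta R,T\})$.
\end{proposition}

\begin{remark}
The proof of the $T^{3/4}$ bound in \citet{agpv} takes $v_H=v_L+h$ and uses the payment bound $p_H\le v_Lx_H$. Truthfulness on the grid permits larger payments. Indeed, by Proposition~\ref{prop:fixed}(b), $A_{h/100}$ has negative regret whenever $v_H>v_L$ and $\Delta^3\rho$ is below a small constant. Equal values are thus needed for a bound that covers all truthful auctions.
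\end{remark}

The term $G(R)$ comes from a runner-up whose value is far below that of the winner. Here we must control how much the winner pays beyond the second bid. For $b<1$, define the \emph{markup} of an auction by
\[
\mu(b):=h\sum_{z\in B,\;b<z<1}\bigl(1-x_1(z,b)\bigr)\;\ge0 .
\]

\begin{lemma}[Markups Are Small]\label{lem:markup}
Every truthful auction satisfies $\rev(1,b)\le b+h+\mu(b)$ for $b<1$. If in addition $\rev(w,b)\ge b-\eps$ for all $w\ge b$, then
\[
h\sum_{1/8\le b<1}\mu(b)\le25(h+\eps)
\qquad\text{and}\qquad
h\sum_{b<1}\mu(b)\le4(1+\ln\Delta)(h+\eps).
\]
\end{lemma}

We apply the lemma to the average of the auctions in a schedule. This yields a value at which the runner-up can submit the same low bid in all $T$ rounds, and the markups do not make up for it.

\begin{proposition}[Distant Values]\label{prop:distant}
$\sch(\cM\cap\cN)=\Omega(G(R))$.
\end{proposition}

\section{Conclusion}

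We have determined the optimal auctioneer regret for every horizon, grid size, regret level and number of bidders. Schedules improve on fixed auctions only by exploiting a property beyond low regret, such as being mean-based, and only when $\Delta\ll(T/R)^{1/4}$. Some questions remain. We have not found the leading constants. Our lower bounds do not cover an auctioneer who knows that all bidders run the same MWU algorithm. For schedules against mean-based learners who may overbid, our bounds differ by a factor of up to $\sqrt\Delta$.

\appendix

\section{Multiplicative Weights Update (MWU)}\label{app:mwu}

MWU with rate $\eta\le1$ bids each $\beta\in B\cap[0,v_i]$ with probability proportional to the weight $\exp(-\eta\sum_{s<t}\ell_i^s(\beta))$. We recall the standard analysis \citep{fs}. The total weight starts at no more than $\Delta+1$. It never falls below $1$, which is the weight of $v_i$. In round $t$ it is multiplied by at most $\exp(-\frac\eta2\E_{\pi^t}\ell_i^t)$. Hence the regret is at most $2\ln(\Delta+1)/\eta$. Also, a dead bid has probability at most $e^{-\eta R}$. So MWU lies in $\cM\cap\cN$ for $R=2\ln((\Delta+1)T)/\eta$.

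\section{Omitted Details from Section~\ref{sec:model}}

Fix the opposing bids and write $U(v,\beta)=v\,x(\beta)-p(\beta)$. By truthfulness at value $\beta$,
\begin{align*}
U(v,\beta)-U(v,\beta')&=U(\beta,\beta)-U(\beta,\beta')+(v-\beta)\bigl(x(\beta)-x(\beta')\bigr)\\
&\ge(v-\beta)\bigl(x(\beta)-x(\beta')\bigr).
\end{align*}
Taking $\beta'=v$ gives \eqref{eq:cost}, and hence the monotonicity of $x$. Taking $\beta'<\beta\le v$ then gives $\ell(\beta')\ge\ell(\beta)$.

\section{Omitted Details from Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
Midpoint sums underestimate integrals of convex functions. Hence the exploration draws have total probability at most
\[
2q+2q\int_0^\infty(s+q)^{-3/2}\,ds=2q+4\sqrt q\le\tfrac12 .
\]
Since $s(s+q)^{-3/2}\le s^{-1/2}$, the same fact shows that the finite exploration draws contribute at most $2q\int_0^1s^{-1/2}ds=4q$ to the expectation of $|S|$.

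Fix a draw. The threshold $\tau_i$ does not depend on $b_i$, and it is either $+\infty$ or a midpoint that is at least $-h/2$. The price is nonnegative, does not depend on $b_i$, and lies in $[\tau_i,\tau_i+h/2]$. So grid values above $\tau_i$ weakly prefer to win, and those below prefer to lose. This proves truthfulness.

The winner $i$ is a finalist, so $w_i\ge b_{(2)}$. It pays at least $b_{(2)}-|S|$ on a finite exploration draw, at least $0\ge b_{(2)}-1$ on an infinite one, and at least $b_{(2)}$ on a regular draw. If $b_{(1)}>b_{(2)}$, the top bidder wins on both regular draws. On one of them, which has probability at least $1/4$, it pays at least $b_{(2)}+h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $z\in(0,1)$ be a midpoint with $z\ge\theta_i-h/2$. The exploration draw with $w_i\pm S=z$ offers the item to $i$ at threshold and price $z$. If $z$ lies between $\beta$ and $v_i$, bidding $\beta$ loses $|v_i-z|$ on this draw. No draw rewards a misreport, so
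\begin{equation}\label{eq:basic}
\ell_i(\beta)\ge\sum_z|v_i-z|\;qh\,(|z-w_i|+q)^{-3/2},
\end{equation}
where $z$ ranges over the midpoints between $\beta$ and $v_i$ that are at least $\theta_i-h/2$. Since $\theta_i\le b_{(2)}+h$, every midpoint above $b_{(2)}$ meets the last condition. We also use that $(|z-w_i|+q)^{-3/2}\ge1/2$, and that the sum of $h|v-z|$ over the midpoints of $(v-d,v)$, or of $(v,v+d)$, is $d^2/2$.

(i) We have $b_i\le b_{(2)}\le v_L-d$. Apply \eqref{eq:basic} with the midpoints of $(v_L-d,v_L)$, using $v_i\ge v_L$.

(ii) Now $w_i=b_{(1)}\in[v_L-2d,v_L+d]$ and $q\le d$. The same midpoints satisfy $|z-w_i|+q\le3d$, so the cost is at least $q(3d)^{-3/2}d^2/2\ge q\sqrt d/11$.

(iii) Apply \eqref{eq:basic} with $z=v_i-h/2$.

(iv) Let $v=v_L$, assume $D>0$, and let $j$ be the top-ranked bidder. There are three cases.
\begin{itemize}
\item If $b_j\le v+D$, use (ii) with $d=D$ and the monotonicity of the cost.
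\item If $b_j>v+D$ and $j\in\{H,L\}$, then $w_j=v-D$. The midpoints of $(v,v+D)$ lie between $v_j$ and $b_j$ and satisfy $|z-w_j|+q\le3D$. So $\ell_j(b_j)\ge q\sqrt D/11$.
\item If $j\notin\{H,L\}$, some $i\in\{H,L\}$ is not a finalist, and it receives nothing. On one of the infinite draws, bidding $v$ would win at price $\theta_i-h/2\le v-D+h/2$. So $\ell_i(b_i)\ge qD/2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Call a round \emph{level} if $v_H>v_L=b_{(1)}=b_{(2)}$. In a level round $b_H\le v_L$ and $\theta_H\le v_L+h\le v_H$, so $\ell_H(v_L)\ge qh^2/4$ by Lemma~\ref{lem:short}(iii). Put $D'=h$ in level rounds and $D'=D$ otherwise. Lemma~\ref{lem:rev} gives
\begin{align}
v_L-\rev(b)&\le6q+D, \label{eq:r1}\\
v_L-\rev(b)&\le6q-h/4+\tfrac54D'\qquad\text{if }v_H>v_L. \label{eq:r2}
\end{align}
To check \eqref{eq:r2}, note that it follows from \eqref{eq:r1} when $D'\ge h$. When $D'=0$, either $b_{(2)}\ge v_L+h$ or $b_{(1)}>b_{(2)}=v_L$, and Lemma~\ref{lem:rev} applies directly.

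\emph{Learners in $\cN$.} Let $Z_t=\ell^t_H(b^t_H)+\ell^t_L(b^t_L)$, so that $\E\sum_tZ_t\le2R$. Lemma~\ref{lem:short}(i) with $d=D_t$, the bound for level rounds, and the monotonicity of the cost give
\begin{equation}\label{eq:Z}
Z_t\ge q(D_t')^2/4\ge qhD'_t/4 .
\end{equation}
By Cauchy--Schwarz, $\E\sum_tD_t\le\sqrt{8RT/q}$, which gives (a). Next, $\E\sum_tD'_t\le8\Delta R/q$, which gives (b). In case (c), Lemma~\ref{lem:short}(iv) gives $\E\sum_tD_t\le22R/q$.

\emph{Learners in $\cM$.} Call a round \emph{clean} if both $H$ and $L$ submit bids that are alive. Each of them has at most $\Delta$ dead bids, so the expected number of other rounds is at most $2\Delta R$. These rounds contribute at most $3\Delta R$ to $\E\sum_t\frac54D'_t$.

Fix $i\in\{H,L\}$, a bid $\beta\le v_i$ and $\gamma\in(0,1]$. In a clean round with $b_i^t\le\beta$, the bid $\beta$ is alive, by the monotonicity of the cost. Hence at most $R/\gamma+1\le2R/\gamma$ clean rounds have both $b^t_i\le\beta$ and $\ell_i^t(\beta)\ge\gamma$.

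Let $d$ range over $\{h,2h,4h,\dots\}\cap(0,1]$, and let $N_d$ count the clean rounds with $d\le D_t<2d$. By Lemma~\ref{lem:short}(i), $N_d\le16R/(qd^2)$. Likewise, there are at most $8R/(qh^2)$ clean level rounds. For every $\lambda>0$,
\[
\sum_{t\text{ clean}}D_t\le\lambda T+\sum_{d>\lambda/2}2dN_d\le\lambda T+\frac{128R}{q\lambda}.
\]
The best $\lambda$ makes this at most $23\sqrt{RT/q}$, which gives (a). For (b),
\[
\sum_{t\text{ clean}}D'_t\le\sum_d2dN_d+\frac{8R}{qh}\le\frac{72\Delta R}{q}.
\]
In case (c), nobody overbids, so $b_{(1)}\le v_L$. Lemma~\ref{lem:short}(ii) then gives $N_d\le44R/(q\sqrt d)$, and $\sum_d2dN_d\le(88R/q)\sum_d\sqrt d\le301R/q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sched}]
Nobody overbids, so each of $H$ and $L$ would be a finalist if it bid its value. By Lemma~\ref{lem:short}(iii), each of their lower bids costs at least $h^2/400$ in every round of the first phase. These bids are therefore dead throughout the second phase. In each round of that phase, $H$ and $L$ are both truthful except with probability $2\Delta\rho$. The regret is at most $400\Delta^2R+1+2\Delta R$.
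\end{proof}

\section{Omitted Details from Section~\ref{sec:lower}}

Fix a schedule, and let $\eps T$ be its worst-case regret against the class under discussion. For an auction, let $u_1(w,b)$ and $u_2(w,b)$ be the utilities when the values and the bids are both $(w,b)$. They are nonnegative, and $\rev=wx_1+bx_2-u_1-u_2$. In particular, when both values equal $v$ and no bid exceeds $v$, every round has nonnegative regret. If bidder~1 bids $v$ and bidder~2 has value $v$, then
\begin{equation}\label{eq:tie}
\ell_2(\beta)\le u_2(v,v)\le v-\rev(v,v)\qquad\text{for all }\beta\le v,
\end{equation}
because bidding $\beta$ yields nonnegative utility. Every class that we consider contains the truthful bidder. Hence $\sum_tu_2^t(v,v)\le\eps T$ for every $v$.

A \emph{scripted learner} is given bids $\beta^1,\dots,\beta^T$. It bids $\beta^t$ as long as $\sum_{s<t}\ell^s(\beta^s)\le R-1$, and bids truthfully from then on. By \eqref{eq:cost}, it lies in $\cN$. It completes any script whose total cost is at most $R/2$. Suppose the script is one bid $\beta\le v$ on an initial segment of rounds, followed by $v$. Then the learner submits only bids that are alive, so it also lies in $\cM$.

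Put $a=\lfloor\Delta/2\rfloor/\Delta\in[1/3,1/2]$. The number of bids $\beta\le a/2$ is between $\Delta/6$ and $\Delta$.

\begin{lemma}\label{lem:two}
For every truthful auction and every $\beta\le a/2$,
\[
[1-\rev(1,\beta)]+[a-\rev(a,\beta)]\ge1/6 .
\]
\end{lemma}
\begin{proof}
Let $\xi=x_1(a,\beta)$. A bidder of value $1$ can bid $a$, so $1-\rev(1,\beta)\ge u_1(1,\beta)\ge(1-a)\xi$. Also $\rev(a,\beta)\le a\xi+\beta(1-\xi)$, so $a-\rev(a,\beta)\ge(a-\beta)(1-\xi)$. Both $1-a$ and $a-\beta$ are at least $1/6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
We use the two instances $v_1=v_2=a$ and $v_1=v_2=1$. If bidder~2 bids $0$ in the same $m$ rounds of both instances, and is truthful otherwise, then Lemma~\ref{lem:two} gives $\eps T\ge m/12$.

A script that bids $0$ in the first $\lfloor R\rfloor$ rounds is always completed. Hence $\sch(\cM\cap\cN)\ge R/24$, and in particular $\eps>0$.

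For the bounds $\Omega(\sqrt{RT})$ we may assume $\eps\le1/2$. Let $m=\min\{T,\lfloor R/(4\eps)\rfloor\}$, so that $m\ge\min\{T,R/(8\eps)\}$. Choose the $m$ rounds in which $u_2^t(a,a)+u_2^t(1,1)$ is smallest. Its sum over these rounds is at most $2\eps m\le R/2$. By \eqref{eq:tie}, the script that bids $0$ in these rounds is completed in both instances. Thus $\eps T\ge\min\{T/12,R/(96\eps)\}$, which implies $\eps T\ge\sqrt{RT}/12$. For a fixed auction we can choose the first $m$ rounds, so the learner lies in $\cM\cap\cN$.

Finally, consider the learner that gives each bid $\beta\le a/2$ probability $\min\{\rho,h\}$ and otherwise bids truthfully. It lies in $\cM$, and Lemma~\ref{lem:two} gives $2\eps T\ge T\Delta\min\{\rho,h\}/36=\min\{\Delta R,T\}/36$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markup}]
Fix $b<1$ and let $c=b+h$. Since $x_1(\cdot,b)$ is nondecreasing, there is a random variable $Y$ with values in $\{c,c+h,\dots,1,\infty\}$ such that $\Pr[Y\le z]=x_1(z,b)$ for all $z\in B$ with $z\ge c$. Truthfulness gives $p_1(c,b)\le c\Pr[Y=c]$, and $p_1(z,b)-p_1(z-h,b)\le z\Pr[Y=z]$ for $z>c$. Therefore
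\begin{equation}\label{eq:Y}
p_1(w,b)\le\sum_{c\le z\le w}z\Pr[Y=z]\qquad\text{for }w\ge c.
\end{equation}
Also $\E\min\{Y,1\}=c+\mu(b)$ and $p_2(1,b)\le b\,x_2(1,b)\le\Pr[Y=\infty]$. Adding the two payments gives $\rev(1,b)\le c+\mu(b)$.

Now assume the revenue guarantee. Summing $u_2(w,\beta+h)\ge u_2(w,\beta)+h\,x_2(w,\beta)$ over $\beta<w$ gives
\begin{equation}\label{eq:small}
h\sum_{\beta<w}x_2(w,\beta)\le u_2(w,w)\le w-\rev(w,w)\le\eps .
\end{equation}
Define weights $\omega(1)=1$ and $\omega(w)=w^{-2}-(w+h)^{-2}$ for $0<w<1$, so that $\sum_{w\ge z}\omega(w)=z^{-2}$. By \eqref{eq:Y}, $\sum_{w\ge c}\omega(w)p_1(w,b)\le\E[1/Y]$. Moreover, $\min\{Y,1\}-c\le1-c/Y$, and $p_1(w,b)\ge b-\eps-b\,x_2(w,b)$ for $w\ge c$. Using $cb\le w^2$, we obtain
\[
\mu(b)\le1-c\sum_{w\ge c}\omega(w)p_1(w,b)\le\frac{h+\eps}{b+h}+\sum_{w>b}w^2\omega(w)\,x_2(w,b).
\]
For $\alpha\in[0,1)$, let $J_\alpha=\sum_{w\in B,\,w>\alpha}h/w$. Note that $w^2\omega(w)\le2h/w$ for $w<1$. Summing over $b$ and applying \eqref{eq:small} to each $w$ gives
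\[
h\sum_{\alpha\le b<1}\mu(b)\le(h+\eps)J_\alpha+\eps(1+2J_\alpha)\le(1+3J_\alpha)(h+\eps).
\]
It remains to note that $J_{1/8}\le8$ and $J_0\le1+\ln\Delta$.
\end{proof}

Let $\bar A$ be the average of the $T$ auctions of the schedule, and mark its quantities with a bar. It is truthful. Considering truthful bidders shows that $\overline{\rev}(w,b)\ge b-\eps$ for all $w\ge b$. So Lemma~\ref{lem:markup} and \eqref{eq:small} apply to $\bar A$. Its markup $\bar\mu$ is the average of the markups $\mu_t$. Let $I=B\cap[1/4,1/2]$.

\begin{lemma}[Choice of the Low Value]\label{lem:choose}
Let $\Delta\ge15$ and $d\in B\cap(0,1/8]$. Let $\phi\ge0$ satisfy $h\sum_{v\in I}\phi(v)\le M$. Then there is $v\in I$ such that $\phi(v)\le15M$ and, when bidder~1 always bids $1$ and bidder~2 has value $v$,
\[
\sum_t\ell_2^t(v-d)\le30\eps d^2T .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cost}, the average cost per round is at most $\psi(v):=d\,(\bar x_2(1,v)-\bar x_2(1,v-d))$. By \eqref{eq:small} and monotonicity, $\bar x_2(1,v)\le2\eps$ for $v\le1/2$. Each one-step increment of $\bar x_2(1,\cdot)$ is counted in at most $d/h$ of the terms $\psi(v)$. Hence $h\sum_{v\in I}\psi(v)\le2\eps d^2$. Since $|I|\ge\Delta/5$, the means of $\phi$ and $\psi$ on $I$ are at most $5M$ and $10\eps d^2$. By Markov's inequality, each function exceeds three times its bound on at most a third of $I$.
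\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distant}]
Let $d$ be the least multiple of $h$ strictly above $376(h+\eps)$, so that $d\le377(h+\eps)$. Suppose first that $d>1/8$. Then either $\eps=\Omega(1)$, and we are done because $G(R)\le T$, or $\Delta=O(1)$, and Proposition~\ref{prop:equal} gives $\eps T\ge R/24=\Omega(G(R))$.

So let $d\le1/8$, which forces $\Delta\ge15$. Apply Lemma~\ref{lem:choose} with $\phi(v)=\bar\mu(v-d)$ and $M=25(h+\eps)$, and take the values $(1,v)$. Suppose that $30\eps d^2T\le R/2$. Then a scripted learner in $\cM\cap\cN$ bids $v-d$ in every round. By Lemma~\ref{lem:markup},
\[
\eps\ge v-\overline{\rev}(1,v-d)\ge d-h-375(h+\eps),
\]
which contradicts the choice of $d$. Hence $\eps(h+\eps)^2=\Omega(\rho)$. This gives $\eps=\Omega(\Delta^2\rho)$ if $\eps\le h$, and $\eps=\Omega(\rho^{1/3})$ otherwise.
\end{proof}

\section{Omitted Details from Section~\ref{sec:main}}

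\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Propositions~\ref{prop:equal} and~\ref{prop:distant}, since $\fix\ge\sch$ and both are monotone in the class.

For the upper bounds, note that $G(R)=R^{1/3}T^{2/3}\min\{(\Delta^3\rho)^{2/3},1\}$. Let $q_0=\sqrt\rho+4C\Delta^2\rho$, and consider learners in $\cN$. If $q_0\le h/100$, then $\Delta^3\rho\le1$, so $G(R)=\Delta^2R$. Since $C\Delta R/q_0\le hT/4$, parts (b) and (c) of Proposition~\ref{prop:fixed} bound the regret of $A_{q_0}$ by
\[
6q_0T+C\sqrt{RT}=O(\sqrt{RT}+G(R)).
\]
If $q_0>h/100$, then $\sqrt{\Delta^3\rho}+4C\Delta^3\rho>1/100$. So $\Delta^3\rho=\Omega(1)$ and $G(R)=\Theta(R^{1/3}T^{2/3})$. Part (a) with $q=\rho^{1/3}/100$ then gives regret $O(G(R))$. Against $\cM$ we add $3\Delta R$, and note that the regret never exceeds $T$.

It remains to treat schedules against mean-based learners. If $\Delta^3\rho\le1$, use Proposition~\ref{prop:sched}. Otherwise $\sqrt{RT}\le R^{1/3}T^{2/3}=G(R)$, and the fixed auction suffices.
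\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mwu}]
Tightness follows from Theorem~\ref{thm:main}(b) with the $R$ of Appendix~\ref{app:mwu}, or from the trivial bound $T$ if that $R$ exceeds $T$. For the lower bounds, let $\eps T$ be the worst-case regret. Bidder~1 is truthful and bidder~2 runs MWU.

\emph{Equal values.} Take the instances with common value $a$ and common value $1$. Consider a round in which, in both instances, all cumulative costs are at most $1/\eta$. Each available bid then has probability at least $1/(e(\Delta+1))$. By Lemma~\ref{lem:two}, the expected regrets of this round in the two instances sum to at least $\Delta/(36e(\Delta+1))\ge1/150$.

By \eqref{eq:cost}, every schedule has at least $1/\eta$ such rounds, so $\eps T=\Omega(1/\eta)$. For a fixed auction, \eqref{eq:tie} bounds each cost by $\eps$. There are then at least $\min\{T,1/(\eta\eps)\}$ such rounds, so $\eps T=\Omega(\sqrt{T/\eta})$.

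\emph{Distant values.} Let $\Lambda=1+\ln\Delta$, and let $d$ be the least multiple of $h$ strictly above $7000\Lambda(h+\eps)$. If $d>1/8$, then $\eps=\Omega(1/\Lambda)$ or $\Delta=O(1)$. The claim follows from $G(1/\eta)\le T$ in the first case and from $\eps T=\Omega(1/\eta)$ in the second. So let $d\le1/8$, and put
\[
\phi(v)=\sum_{b\le v}\frac{h}{v-b+h}\,\bar\mu(b).
\]
In $\sum_{v\in I}\phi(v)$, the coefficient of $\bar\mu(b)$ is at most $8$ if $b<1/8$, and at most $\Lambda$ for every $b$. By Lemma~\ref{lem:markup}, $h\sum_{v\in I}\phi(v)\le57\Lambda(h+\eps)$. Take $v$ from Lemma~\ref{lem:choose}, and consider the values $(1,v)$.

Suppose that $30\eps d^2T\le1/\eta$. Then the weights of the bids in $[v-d,v]$ always lie in $[1/e,1]$. There are at least as many bids in $[v-d,v-d/2]$ as in $(v-d/2,v]$. So in every round the bid is at most $v-d/2$ with probability at least $1/(1+e)>1/4$, and its mean is at most $v-d/8$.

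Moreover, $\pi^t$ is nondecreasing on $[0,v]$, so $\pi^t(b)\le h/(v-b+h)$. We apply the first claim of Lemma~\ref{lem:markup} in each round and use $\mu_t\ge0$. This gives
\[
\eps\ge\frac d8-h-\frac1T\sum_t\sum_{b\le v}\pi^t(b)\mu_t(b)\ge\frac d8-h-\phi(v)\ge\frac d8-h-855\Lambda(h+\eps),
\]
which contradicts the choice of $d$. Hence $\eps(h+\eps)^2=\Omega(1/(\eta T\Lambda^2))$, and $\eps T=\Omega(G(1/\eta)/\Lambda^2)$.
\end{proof}

\section{Extensions}

\paragraph{Extension to continuous values.} The rate for fine grids persists when there is no grid.

\begin{theorem}\label{thm:cont}
If values and bids range over $[0,1]$, then $\fix(\cN)\le4R^{1/3}T^{2/3}$ and $\sch(\cN)=\Omega(R^{1/3}T^{2/3})$.
\end{theorem}
\begin{proof}
Let $q=\rho^{1/3}$. With probability $1-q$, run SPA. Otherwise draw $S$ uniformly from $[-1,1]$ and allocate as in the finalist auction. The winner pays its threshold $\max\{\theta_i,w_i\pm S\}$, where $\theta_i$ is now the second-highest opposing bid, or $0$ if $n=2$. This auction is truthful, and $\rev(b)\ge b_{(2)}-q$.

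Some $i\in\{H,L\}$ bids at most $b_{(2)}$. Its threshold has density at least $q/2$ on $(b_{(2)},1)$, so its bid costs at least $qD^2/4$. By Cauchy--Schwarz, $\reg\le qT+\sqrt{8RT/q}\le4R^{1/3}T^{2/3}$.

For the lower bound, restrict the schedule to a grid with $\Delta\ge2$ and $\Delta^3\rho\ge1$. The restriction is truthful, and scripted learners remain in $\cN$. So the proof of Proposition~\ref{prop:distant} applies.
\end{proof}

\paragraph{Extension to mean-based learners who overbid.} Overbidding does not affect the rate for fixed auctions. It does affect schedules, because many overbidders can absorb the exploration meant for $H$ and $L$. Let $\mathcal O_R$ be the class of all $\rho$-mean-based learners in $\cN$, whether or not they overbid. The following bounds match when $\Delta=O(1)$, when $n\le\Delta^3$, and when $n\ge T/R$.

\begin{theorem}\label{thm:over}
We have $\sch(\mathcal O_R)=\Omega(G(R)+\min\{\sqrt n\,R,\sqrt{RT}\})$. If $R\ge\ln T$, then also $\sch(\mathcal O_R)=O(G(R)+\min\{\sqrt{n\Delta}\,R,\sqrt{RT}\})$.
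\end{theorem}
\begin{proof}[Proof of the lower bound]
Let $V$ be the worst-case regret of a schedule. We already know that $V=\Omega(G(R))$ and $V\ge R/24$, so we may assume $n\ge16$. Let $T_1=\min\{T,\lfloor nR/16\rfloor\}$. We show that $V=\Omega(\sqrt{RT_1})$.

For each $v\in\{a,1\}$, run the following process for $T_1$ rounds. All bidders start active. Active bidders bid $v$ and the others bid $0$. A bidder becomes inactive once the sum of its allocation probabilities exceeds $R/4$. In each process at most $4T_1/R\le n/4$ bidders become inactive. So two bidders $i\ne j$ stay active throughout both processes.

Let $u^t(v)$ be the utility of $j$ in round $t$ when $i$ and $j$ have value $v$ and bid $v$, and all others bid $0$. As before, $\sum_tu^t(v)\le V$. Let $k=\lceil4V/R\rceil\le28V/R$. If $k>T_1$, then $V\ge RT_1/28$ and we are done. Otherwise, the first $T_1$ rounds contain $k$ disjoint windows of length $m=\lfloor T_1/k\rfloor$. On one of them, $u^t(a)+u^t(1)$ sums to at most $2V/k\le R/2$.

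Give $i$ and $j$ value $v$, and all other bidders value $0$. Before this window, everyone follows the process. During the window, $j$ bids $0$ and the others are truthful. After it, everyone is truthful. We implement these bids by scripted learners that also abandon their script if the scripted bid is dead. Such learners lie in $\mathcal O_R$.

No script is abandoned. By \eqref{eq:cost}, an active bidder of value $0$ has accumulated cost at most $R/4$ on the bid $v$. For $j$, the bid $0$ accumulates cost at most $R/4$ before the window, again by \eqref{eq:cost}, and at most $R/2$ during it, by \eqref{eq:tie}. No bid exceeds $v$, so no round has negative regret. Lemma~\ref{lem:two} now gives $V\ge m/12\ge RT_1/(672V)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $K=\sqrt{n\Delta}+\Delta^2$. Theorem~\ref{thm:main}(a) gives the bound $O(G(R)+\sqrt{RT})$, which is $O(G(R))$ unless $G(R)=\Delta^2R$. So it suffices to achieve $O(KR)$. The same theorem does this if $K^2\rho>1/4000$.

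Otherwise, let $q_1=1/(100K)$ and $q_2=40\Delta^2\rho$, so that $q_2\le q_1\le h$. Run $A_{q_1}$ for $\lceil413K^2R\rceil$ rounds and $A_{q_2}$ afterwards. The terms $6q$ in \eqref{eq:r1} and \eqref{eq:r2} sum to $O(KR)$. If $v_H>v_L$, then \eqref{eq:r2} and \eqref{eq:Z} bound the rest of the regret by $-hT/4+10\Delta R/q_2=0$.

Now let $v_H=v_L=v$. By Lemma~\ref{lem:short}(iv), the expected total shortfall in the first phase is at most $22R/q_1=O(KR)$. Call a round \emph{blocked} if $\theta_i>v$ for some $i\in\{H,L\}$. In such a round $b_{(2)}\ge v$, and we claim that some bidder incurs cost at least $h/4$.
\begin{itemize}
\item If $b_{(1)}>v$, then on one of the regular draws the top-ranked bidder wins and pays at least $v+h$.
\item If $b_{(1)}=v$, then both finalists bid $v$ and have smaller index than $i$. By the definition of $H$ and $L$, one of them has value at most $v-h$. On one of the regular draws it wins and pays at least $v$.
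\end{itemize}
Each regular draw has probability at least $1/4$, which proves the claim.

Let $X_j$ be the total cost incurred by bidder $j$. Costs lie in $[0,1]$. Hence, given the past and the other bids of round $t$, we have $\E\exp(\ell^t_j(b^t_j))\le\exp(2\E_{\pi^t}\ell_j^t)$. Since $j$ uses a learner in $\cN$, it follows that $\E e^{X_j}\le e^{2R}$. By convexity, $\E\exp(\frac1n\sum_jX_j)\le e^{2R}$. So $\sum_jX_j\le3nR$ except with probability $e^{-R}\le1/T$.

On this event at most $12n\Delta R\le12K^2R$ rounds are blocked, so the first phase has at least $401K^2R$ unblocked rounds. In each of them, every bid below $v$ costs $H$ and $L$ at least $q_1h^2/4\ge1/(400K^2)$, by Lemma~\ref{lem:short}(iii). Thus, with probability at least $1-1/T$, all these bids are dead when the first phase ends. The expected total shortfall in the second phase is therefore at most $2\Delta R+1$.
\end{proof}

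\end{document}
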